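\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Sing{\operatorname{Sing}}
\def\Lie{\operatorname{Lie}}
\def\scrO{\mathcal{O}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}

\title{Cubic Threefolds and Abelian Fivefolds\\ in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $X\subset\Pee^4$ be a smooth cubic threefold over an algebraically closed field $k$, and
let $F$ be its surface of lines. For $k=\Cee$, Clemens and Griffiths \cite{CG} identified the
intermediate Jacobian $JX$ with the Albanese variety of $F$, and its theta divisor with $F-F$.
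We take this as the definition of $JX$ over any $k$. By work of Achter \cite{Achter} away from
the prime $2$, and of Ciurca \cite{Ciurca} at $2$, intermediate Jacobians form a principally
polarized abelian scheme over the space of smooth cubics over $\mathbb Z$. The following theorem
is due to Mumford \cite{Mumford} and Beauville \cite{Beau}, and to Ciurca \cite{Ciurca} in
characteristic $2$.

\begin{main}\label{mumford}
The theta divisor of $JX$ has exactly one singular point, and its projectivized tangent cone
there is $X$.
\end{main}

Over $\Cee$, Casalaina-Martin and Friedman \cite{CMF} proved the converse: a principally
polarized abelian fivefold whose theta divisor has just one singular point, a triple point, is
of the form $JX$. Casalaina-Martin \cite[Theorem 1]{CM} weakened the hypothesis to a finite
singular locus containing a point of multiplicity at least three. Later work on points of high
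multiplicity \cite{CGS,MP,MengPopa} is also over $\Cee$. We remove the restriction on the
ground field.

\begin{main}\label{ourthm}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $5$ over an
algebraically closed field of any characteristic. Suppose that $\Sing\Theta$ is finite and
contains a point of multiplicity at least $3$. Then the projectivized tangent cone at that point
is a smooth cubic threefold $X$, and $(A,\Theta)\cong JX$.
\end{main}

Theorems~\ref{mumford} and~\ref{ourthm} determine the image of the Torelli map for cubic
threefolds in every characteristic.

Casalaina-Martin also showed that an \emph{indecomposable} complex fivefold whose theta divisor
has a point of multiplicity at least three is either some $JX$ or a hyperelliptic Jacobian
\cite{CM}. This statement does not extend to all fields.

\begin{main}\label{counter}
In characteristic $2$ there is a family, with at least four moduli, of indecomposable
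principally polarized abelian fivefolds whose theta divisors have a point of multiplicity at
least $3$, and which are neither Jacobians of curves nor intermediate Jacobians of smooth cubic
threefolds.
\end{main}

We do not classify the cases with $\dim\Sing\Theta>0$ in positive characteristic, and we do
not address the conjectural extension to higher dimension discussed in \cite{MengPopa}.

The arguments of \cite{CMF,CM} start by writing $A$ as the Prym variety of an admissible double
cover, using a theory in which $2$ is invertible. We instead lift $A$ to characteristic zero
together with its triple point, apply \cite{CM}, and specialize the Fano surface. In odd
characteristic, once the point is known to be an odd point of order two, lifting it amounts to
solving five equations; compare an observation of Grushevsky recorded in \cite{CM}. In
characteristic $2$ even and odd points of order two coalesce, and there is no such count. This
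case takes up most of the paper.

The paper is arranged as follows. Section 1 shows by intersection theory that $\Theta$ is
symmetric about its triple point and that, in odd characteristic, the tangent cubic has linearly
independent partial derivatives. Section 2 proves this independence in characteristic $2$, where
invariant vector fields act on second order theta functions. The same calculus gives
Theorem~\ref{counter}. In Section 3 we construct the lifting; the obstruction is killed by an
argument that uses the fact that $5$ is odd. In Section 4 we show that the Fano surface and the
cubic remain smooth on specialization, which proves Theorem~\ref{ourthm}.

\section{Theta divisors with isolated singularities}

\subsection{Preliminaries}

In characteristic zero Theorem~\ref{ourthm} follows from \cite{CM} by the Lefschetz principle,
so we assume that $k$ has characteristic $p>0$. Let $L=\scrO_A(\Theta)$, let $\iota$ be the
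inversion of $A$, and let $V=\Lie A$. For $v\in V$ we write $h_v=\partial_vh$ for the
derivative of a function along the invariant vector field $v$, and also for the directional
derivative of a polynomial on $V$. The symbol $O(n)$ denotes terms of order at least $n$.

Let $\theta$ be a local equation of $\Theta$. If $g$ runs over the transition functions of $L$,
the cocycle $g_v/g$ has a class $\lambda(v)\in H^1(\scrO_A)$, and $\lambda$ is an isomorphism
because the polarization is principal. The $\theta_v$ define a section of $L|\Theta$ with
coboundary $\lambda(v)$. Let $Y_v\subset\Theta$ be its zero scheme.

For the rest of this section, $\dim A=5$ and $\Sing\Theta$ is finite, so that $\Theta$ is normal
and irreducible. We shall use three elementary facts.
\begin{enumerate}
\item[(A)] $H^i(\Theta,L^{-n})=0$ for $i\le3$ and $n>0$, by the vanishing theorem on $A$.
Moreover $H^1(\scrO_A)$ injects into $H^1(\scrO_\Theta)$, and into $H^1(\scrO_{Y_v})$ for
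$v\neq0$.
\item[(B)] The Gauss map, given by the sections $\theta_v$, sends a closed subvariety of
dimension $d\ge1$ to one of dimension at least $d-1$. Indeed, $L$ is ample and the base locus
is finite.
\item[(C)] Suppose that a finite scheme is obtained from $A$ in five steps, each passing to the
zero scheme of a section of (the restriction of) a line bundle numerically equivalent to $L$.
Then it has length $120$. If its ideal at $0$ has five generators vanishing to orders at least
$m_1,\dots,m_5$, then $m_1\cdots m_5\le120$.
\end{enumerate}

\subsection{Intersections of translates}

The next proof follows an idea of Beauville and Debarre \cite{BD}.

\begin{lemma}\label{reduced}
{\rm (i)} Let $Y$ be either $\Theta\cap(\Theta+b)$ with $b\neq0$, or $Y_v$ with $v\ne0$. Then
$Y$ is reduced.

{\rm (ii)} If $v,w$ are independent, $Y_v$ and $Y_w$ have no common component.
\end{lemma}
\begin{proof}
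A local complete intersection which is regular in codimension at most three is locally
factorial, and (A) implies that $\Pic A\to\Pic\Theta$ is bijective
\cite[XI 3.14, XII 3.6]{SGA2}. Call a nonzero effective divisor on $\Theta$ \textsl{vertical}
if it is pulled back by a surjection $A\to A/B$, where $B$ is an abelian fourfold.

We claim that if $Y=D_1+D_2$ with $D_i>0$, then some $D_i$ is vertical. Write
$\scrO(D_i)=M_i|\Theta$. The $D_i$ cannot both extend to effective divisors on $A$, since
their sum would be a reducible or nonreduced translate of $\Theta$. So we may assume that
$H^1(M_1\otimes L^{-1})\neq0$. A line bundle with at least two negative eigenvalues relative to
$L$ has $H^1=0$ \cite{Kempf}. Hence $M_2$ has at most one positive eigenvalue, $M_1$ has at
least four, and $H^1(M_2\otimes L^{-1})=0$. Thus $D_2$ extends to an effective divisor on $A$
with only one nonzero eigenvalue. This proves the claim.

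Given $B$, let $E$ be the complementary elliptic curve, the kernel of $A\cong\hat A\to\hat B$.
If $Y$ contains $\Theta\cap(B+c)$, then the class in $\hat A$ of $b$, respectively
$\lambda(v)$, is trivial on $B+c$. So $b\in E$, respectively $v\in\Lie E$.

For (ii), suppose that $Y_v=D+D'$ and $Y_w=D+D''$ with $D>0$. Then $D'\sim D''$ and both are
nonzero. Either $D$ is vertical, or $D'$ and $D''$ are vertical for the same $B$. In both cases
$v,w\in\Lie E$, a contradiction.

For (i), suppose that $Y\ge2D$ with $D$ prime. The divisor $Y-D$ has the same support as the
ample divisor $Y$, so it is not vertical. Thus $D=\Theta\cap(B+c)$. With $e=\chi(L|B)$ we have
$48e=2L^3\cdot D\le120$, and $e\neq1$ since $\Theta$ is irreducible. Hence $e=2$. The isogeny
$E\to A/B$ then has degree $4$, and on $B\times E$ the pullback of $\Theta$ has an equation
$s_0t_0+s_1t_1=0$. Here $t_0,t_1$ span a base point free pencil of degree $2$ on $E$, and
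$s_0,s_1$ are sections of $L|B$. They have no common divisor, because $\Theta$ is not invariant
under $E$. The open part of this hypersurface where $(s_0,s_1)\ne0$ is therefore faithfully flat
over $E$. On it, $Y$ is defined by $t_0t_1'-t_1t_0'$, where the prime denotes translation or
differentiation. So $Y$ comes from a divisor of degree $4$ on $E$, while $2D$ comes from one of
degree $8$. This contradicts $Y\ge2D$.
\end{proof}

On $\Theta$ we have $(g\theta)_{vw}=g\theta_{vw}+g_v\theta_w+g_w\theta_v$. In particular
$\theta_{vw}$ is a section of $L$ on $Y_v\cap Y_w$.

\begin{lemma}\label{norel}
{\rm (i)} Let $v,w$ be independent and $S=Y_v\cap Y_w$. For some $j\in V$, the section
$\theta_{vw}\theta_j$ of $L^2|S$ is not a quadratic form in the first derivatives of $\theta$.

{\rm (ii)} Let $P\subset V$ have dimension $3$ and let $v\notin P$. The sections
$\theta_{vi}\theta_j-\theta_{vj}\theta_i$, with $i,j\in P$, do not all vanish on $Y_v$.
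\end{lemma}
\begin{proof}
(i) By Lemma~\ref{reduced}, $S$ is a complete intersection surface. By (B), the
scheme-theoretic image $\Gamma$ of the Gauss map
$(\theta_1:\theta_2:\theta_3)\colon S\setminus\Sing\Theta\to\Pee^2$ has no closed associated
point. So $\Gamma$ is $\Pee^2$ or a divisor. If
$\theta_{vw}\theta_j=Q_j(\theta_1,\theta_2,\theta_3)$ for all $j$, the $Q_j/x_j$ glue to a
section of $\scrO_\Gamma(1)$, which is necessarily a linear form. Then $\theta_{vw}$ extends to
a section of $L|\Theta$. But the obstruction to extending it is the image of
$(\lambda(w),\lambda(v))$ under the map on $H^1$ induced by
$$0\to L^{-1}|\Theta\to\scrO_\Theta^{2}\xrightarrow{(\theta_v,\theta_w)}
\mathcal I_{S/\Theta}\otimes L\to0,$$
and this image is nonzero by (A).

(ii) Otherwise the functions $\theta_{vj}/\theta_j$ trivialize the cocycle $g_v/g$ on the
complement in $Y_v$ of the common zeros of the $\theta_j$, $j\in P$. By (B) these zeros have
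codimension at least two in the Cohen--Macaulay threefold $Y_v$. So $\lambda(v)$ vanishes in
$H^1(\scrO_{Y_v})$, contrary to (A).
\end{proof}

\subsection{Triple points}

\begin{proposition}\label{odd}
Suppose that $m=\operatorname{mult}_0\Theta\ge3$, and let $f$ be the leading form of $\theta$
at $0$. Then $m=3$ and $\Theta$ is symmetric. If $p\ne2$, then $f_v\neq0$ for all $v\ne0$.
\end{proposition}
\begin{proof}
Applying (C) to $\theta$ and four general $\theta_v$ gives $m(m-1)^4\le120$, as in \cite{CGS}.
Hence $m=3$.

If $\Theta$ is not symmetric, put $Y=\Theta\cap\iota(\Theta)$ and
$\theta'=\theta+\theta\circ\iota$. If $\Theta$ is symmetric, $p\neq2$ and $f_v=0$ with $v\ne0$,
choose $\theta$ odd, and put $Y=Y_v$ and $\theta'=\theta_v$, which is even. In both cases $Y$ is
defined near $0$ by $\theta$ and $\theta'$, and $\theta'=O(4)$.

For $l\in V$, let $C_l\subset Y$ be the scheme where $l$ is tangent to $Y$. It is obtained from
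$Y$ by two steps as in (C), and is defined near $0$ by $\theta_l=\theta'_l=0$. Since $Y$ is
reduced, the set of pairs $(y,l)$ with $l\in T_yY$ has dimension at most $6$. So $C_l$ is a
curve for general $l$. Cutting it by a general $\theta_w$, we obtain
$3\cdot4\cdot2\cdot3\cdot2\le120$, which is false.
\end{proof}

\section{Characteristic two}

In this section $p=2$. Then $\partial_y^2=\partial_{y^{[2]}}$ for a Frobenius-linear
endomorphism $y\mapsto y^{[2]}$ of $V$. Let $K$ be its kernel and $V'$ its image. The integer
$a=\dim K$ is the $a$-number of $A$. In the moduli space of principally polarized abelian
varieties, the locus $a\ge n$ has pure codimension $n(n+1)/2$ \cite{vdG}.

\subsection{Second order theta functions}

For the moment $(A,\Theta)$ has any dimension and any singularities, and $\Theta$ is symmetric.
(For ordinary $A$, compare \cite{LP}.) Fix a local equation $\theta$ at $0$ and write
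$\theta\circ\iota=U\theta$. Let $\M=H^0(\scrO_A(2\Theta))$, a space of rational functions, and
put $\hat t=\theta^2t$ for $t\in\M$. Since $\theta^2$ is a square, each $\partial_v$ preserves
$\M$ and commutes with $t\mapsto\hat t$. An element killed by all $\partial_v$ is the square of
a section of $L$, so it is constant.

Translations act trivially on $H^1(\scrO_A)$. Hence there is a function $\wp_{vw}\in\M$, unique
up to a constant, with the same principal part as $\partial_v\partial_w\log\theta$. Further
subscripts denote further derivatives. Up to constants, these functions are symmetric in their
subscripts and satisfy $\wp_{vyy}=\wp_{vy^{[2]}}$. For $y\neq0$, $\wp_{yy}$ is nonconstant.

\begin{lemma}\label{form}
All elements of $\M$ are even. There are a nondegenerate symmetric bilinear form on $\M$ and a
linear form $u$ on $V$ such that:
\begin{enumerate}
\item[\rm(i)] $\langle\partial_vs,t\rangle+\langle s,\partial_vt\rangle=u(v)\langle s,t\rangle$
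and $u(y^{[2]})=u(y)^2$;
\item[\rm(ii)] $\langle t,1\rangle=\hat t(0)$, and if this vanishes then
$\hat t(y)=\langle t,\wp_{yy}\rangle+O(3)$;
\item[\rm(iii)] in local coordinates, $\iota(y)=y+y^{[2]}+O(3)$ and $U=1+u+O(2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the theorem of the cube, there is $\Phi\in\M\otimes\M$ which is locally a unit times
$\theta(x+y)\theta(x-y)/\theta(x)^2\theta(y)^2$. It is symmetric and even in each variable,
since this holds up to sign. Its divisor of zeros is invariant under the diagonal action of the
group scheme $A[2]$. So the image of $\Phi\colon\M^*\to\M$ is stable under the theta group
scheme of $L^2$, which acts irreducibly \cite[Ch.~V]{MB}. Thus $\Phi$ is nondegenerate. Take the
inverse form, so that $t(y)=\langle t,\Phi(\cdot,y)\rangle$.

The vector field $(v,v)$ kills $x+y$ and $x-y$. Hence the logarithmic derivative of $\Phi$
along it is regular, and so equals a constant $u(v)$. This gives (i).

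Write $\iota(y)=y+Q(y)+O(3)$ and expand $\theta(y)^2\Phi(x,y)$ at $y=0$. Locally in $x$ it is a
unit times
$$1+\bigl(\theta_y/\theta\bigr)^2(x)+\bigl(\theta_{Q(y)}/\theta\bigr)(x)+O(3).$$
The terms of degree $0$ and $1$ are regular in $x$, hence constant; scale $\Phi$ so that the
first is $1$. The term of degree $2$ differs from $\wp_{yy}$ by a section of $L$ with principal
part $\theta_{Q(y)+y^{[2]}}/\theta$. This section is constant, which proves (ii) and
$Q(y)=y^{[2]}$.

Finally, take $\varphi\in\M$ with $\hat\varphi(0)=1$. By (i) and (ii) the linear part of
$\hat\varphi$ is $u$. The quadratic terms of $\hat\varphi\circ\iota=U^2\hat\varphi$ show that
the linear part $U_1$ of $U$ satisfies $U_1(y)^2=u(y^{[2]})$. So $U_1=u$.
\end{proof}

We keep the function $\varphi$. By the structure theorem for finite connected group schemes,
there are coordinates at $0$ in which the ideal $I$ of $A[2]$ is generated by powers
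$z_i^{2^{e_i}}$. It is also generated by the regular sequence $\delta_i=z_i\circ\iota-z_i$. By
Lemma~\ref{form}(iii), we may number the coordinates so that $K=\{z_i=0 \text{ for } i>a\}$ and
$A[2]$ contains
$$Z=\Spec k[z_1,\dots,z_a]/(z_1^4,\dots,z_a^4).$$
The squares $z_1^2,\dots,z_a^2$ generate an exterior algebra in $\scrO_Z$. Put
$\N=V'\M+V^3\M$, where $V^n\M$ is the span of all $n$-th derivatives of elements of $\M$.

\begin{lemma}\label{restrict}
Suppose that $u=0$.
\begin{enumerate}
\item[\rm(i)] If $h$ is an even germ at $0$, then $h_v|Z=0$ for all $v$.
\item[\rm(ii)] There are $\omega_v=q_v+O(3)\in\scrO_Z$ with $\partial_v\hat t=\omega_v\hat t$ on
$Z$ for all $t\in\M$. The map $v\mapsto q_v$ identifies $V/V'$ with the span of
$z_1^2,\dots,z_a^2$.
\item[\rm(iii)] If $\hat t|Z=O(4)$, then $t\equiv r\varphi\pmod{\N}$ for some
$r\in\bigwedge^2(V/V')$, acting by differentiation. If $\hat t|Z=O(5)$, then $t\in\N$.
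\end{enumerate}
\end{lemma}
\begin{proof}
(i) Expanding $h\circ\iota=h$ gives $\sum\delta_i\,\partial h/\partial z_i\in I^2$, and the
$\delta_i$ are a basis of $I/I^2$.

(ii) Apply (i) to $t/\varphi$ and put $\omega_v=\partial_v\hat\varphi/\hat\varphi$. The
$\partial_v$ are self-adjoint, so $V\M=1^\perp$. By Lemma~\ref{form}(ii), the functions
$\hat t$ with $t\in V\M$ are $O(2)$, and their quadratic parts are exactly the squares of linear
forms. So the $q_v$ span the squares of linear forms on $Z$. Also
$\omega_{y^{[2]}}=\omega_y^2=O(6)$.

(iii) Since $\M=k\varphi+V\M$, every $t$ is congruent modulo $\N$ to $r\varphi$ with
$r\in\bigwedge^{\le2}(V/V')$. Elements of $\N$ are $O(6)$ on $Z$. If the lowest nonzero
component of $r$ has degree $n$, then $\hat t|Z$ has order exactly $2n$ by (ii).
\end{proof}

\subsection{The tangent cubic}

Now suppose that $\dim A=5$, that $\Sing\Theta$ is finite, and that $\theta=f+O(4)$ with $f$ a
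nonzero cubic. By Proposition~\ref{odd}, $\Theta$ is symmetric. We shall prove:

\begin{proposition}\label{two}
{\rm(i)} $f_v\neq0$ for all $v\ne0$. {\rm(ii)} If $u=0$, then $a\ge3$.
\end{proposition}

The quartic terms of $\theta\circ\iota=U\theta$ give
\begin{equation}\label{inv}
f_{y^{[2]}}(y)=u(y)f(y).
\end{equation}
Below, subscripts denote vectors of $V$. The trilinear form $\eta(i,j,l)=f_{ijl}$ is
alternating, and $f_{ij}(y)=\eta(i,j,y)$. We have
$$\hat\wp_{ij}=ff_{ij}+f_if_j+O(5),\qquad\hat\wp_{ijl}=O(3),\qquad
\hat\wp_{ijlm}=P_{ijlm}+O(3),$$
where $P_{ijlm}$ is the sum of the three terms of type $f_{ij}f_{lm}$ and the four terms of type
$f_if_{jlm}$. These functions, and $1$ itself, lie in $1^\perp$. So additive constants do not
affect the pairings between them. By Lemma~\ref{form}(ii), $\wp_{yy}$ is orthogonal to all
$\wp_{ij}$ and $\wp_{ijl}$. Fix a volume form $\det$ on $V$.

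\begin{lemma}\label{pairing}
The form $\nu(ij,lm)=\langle\wp_{ij},\wp_{lm}\rangle$ factors through $\bigwedge^2(V/V')$ in
each argument, and vanishes if $u\neq0$. There is $\mu\in k$ with
$\langle\wp_{hij},\wp_{lm}\rangle=\mu\det(h,i,j,l,m)$. Moreover
\begin{equation}\label{pf}
P_{ijlm}(y)=\mu\det(i,j,l,m,y^{[2]}).
\end{equation}
\end{lemma}
\begin{proof}
Put $[hij|lm]=\langle\wp_{hij},\wp_{lm}\rangle$. By Lemma~\ref{form}(i),
\begin{equation}\label{move}
[hij|lm]+[hlm|ij]=u(h)\,\nu(ij,lm).
\end{equation}
Taking $l=m=y$ gives $\nu(hy^{[2]},ij)=0$, whence the first assertion.

If $u\neq0$, choose $e\in V'$ with $u(e)=1$. For $i,j,l,m\in\ker u$, two applications of
\eqref{move} give $[eij|lm]=[jlm|ei]=[eil|jm]$. So $[eij|lm]$ is symmetric in $i,j,l,m$, and
\eqref{move} with $h=e$ gives $\nu(ij,lm)=0$. As $V=\ker u+V'$, we get $\nu=0$.

Thus the right side of \eqref{move} always vanishes, and $[hij|lm]$ is symmetric in all five
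variables. It vanishes for $l=m$, so it is alternating. Finally,
$P_{ijlm}(y)=\langle\wp_{ijlm},\wp_{yy}\rangle=\langle\wp_{ijl},\wp_{my^{[2]}}\rangle$.
\end{proof}

Let $\T$ be the span of $1$ and the $\wp_{ij}$. On $\Theta$ we have
$\hat\wp_{ij}=\theta_i\theta_j$. By (B), the Gauss image is irreducible of dimension at least
$3$. It spans $\Pee^4$, so it lies on at most one quadric, and $\dim\T\ge15$. On $Y_v\cap Y_w$
we have $\hat\wp_{vwj}=\theta_{vw}\theta_j$. So Lemma~\ref{norel}(i) shows:
\begin{equation}\label{key}
\text{for independent $v,w$, there is a $j$ with }\wp_{vwj}\notin\T.
\end{equation}

\begin{lemma}\label{mu}
If $u\neq0$ or $a\le3$, then $\mu\neq0$.
\end{lemma}
\begin{proof}
Suppose that $\mu=0$, so that all $\wp_{hij}$ lie in $\T^\perp$. The nondegenerate space
$\T^\perp/(\T\cap\T^\perp)$ has dimension $32-2\dim\T+\operatorname{rank}\nu$. This is at most
$2$ if $u\neq0$, and at most $5$ if $a\le3$.

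If $u=0$, then $\langle\wp_{hij},\wp_{lmn}\rangle$ is symmetric in all six subscripts. Among six
basis vectors two coincide, and
$\langle\wp_{hyy},\wp_{lmn}\rangle=[lmn|hy^{[2]}]=0$. So the $\wp_{hij}$ span a totally
isotropic space.

In either case the alternating map $(h,i,j)\mapsto\wp_{hij}\in\M/\T$ has rank at most $2$. An
alternating trilinear form on $V$ defines a section of $\bigwedge^2\mathcal Q$, where
$\mathcal Q$ is the quotient bundle on $\operatorname{Gr}(2,V)$. The class
$c_3(\bigwedge^2\mathcal Q)=\sigma_{2,1}$ has square $1$, so any two such sections have a
common zero. This contradicts \eqref{key}.
\end{proof}

To treat $a\ge4$, we note that
\begin{equation}\label{socle}
V^2t=0\quad\Longrightarrow\quad t\in\T.
\end{equation}
Indeed, for such a $t$ the map $v\mapsto\partial_vt$ is a linear form on $V/V'$. So these $t$
form a space of dimension at most $a+1$, which is then spanned by $1$ and the $\wp_{yy}$ with
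$y\in K$.

\begin{lemma}\label{notinN}
Suppose that $u=0$, that $v,w$ are independent, and that $V'\subseteq kv$. Then
$\wp_{wj}\notin\N$ for some $j$. In particular $(ff_{wj}+f_wf_j)|Z\neq0$ for some $j$.
\end{lemma}
\begin{proof}
Write $v^{[2]}=\epsilon v$ and $D=\partial_v+\epsilon$, so that $D\partial_v=0$. Every product of
five invariant vector fields is a multiple of $\partial_v$. Hence $V^2D\N=0$, and
$D\N\subseteq\T$ by \eqref{socle}. If $\wp_{wj}\in\N$ for all $j$, then $\wp_{vwj}\in\T$ for all
$j$, contrary to \eqref{key}. The last statement follows from Lemma~\ref{restrict}(iii).
\end{proof}

\begin{lemma}\label{four}
The case $u=0$, $a=4$ does not occur.
\end{lemma}
\begin{proof}
Let $V'=kv$. By \eqref{inv}, $f_v=0$. So $\eta$ is a $3$-form on the $4$-dimensional space
$V/kv$, and there is $w\notin kv$ with $\eta(w,\cdot,\cdot)=0$. Then $f_{wj}=0$ for all $j$, and
\eqref{pf} reads
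$$\eta(i,j,l)f_w(y)=\mu\det(w,i,j,l,y^{[2]}).$$
If $\mu\neq0$, this forces $f_w|K=0$, contrary to Lemma~\ref{notinN}. So $\mu=0$. After scaling
$v$ there are two cases.

\smallskip
\noindent\textbf{Case I}: $v^{[2]}=0$.

The function $\partial_h\partial_i\partial_v\wp_{lm}$ is alternating in $h,i,l,m\in V/kv$. So it
equals $c\det(v,h,i,l,m)$ for some $c\in\M$. One more derivative gives an alternating function
of five vectors of $V/kv$, so $c$ is constant. By \eqref{socle} and \eqref{key}, $c\neq0$. The
function $\partial_v\wp_{lm}$ is killed by $\partial_v$ and by $V^3$, so it is orthogonal to
$\N$.

By Lemmas~\ref{notinN} and~\ref{restrict}(iii), some $\wp_{wj}$ is congruent modulo $\N$ to
$r\varphi$ with $0\neq r\in\bigwedge^2(V/kv)$. Then
$$\langle\wp_{wj},\partial_v\wp_{lm}\rangle=\langle\varphi,r\,\partial_v\wp_{lm}\rangle
=c\det(v\wedge r\wedge l\wedge m).$$
This is nonzero for suitable $l,m$, contradicting $\mu=0$.

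\smallskip
\noindent\textbf{Case II}: $v^{[2]}=v$.

Here $V=K\oplus kv$, and $\M$ is the orthogonal sum of the eigenspaces $\M^0,\M^1$ of
$\partial_v$. If $t$ is a common eigenvector of $V$, then $dt/t$ is regular, so the section
$\hat t$ has divisor $2\Theta'$ for a translate $\Theta'$ of $\Theta$. Any other eigenvector with
the same eigenvalues is $t$ times the square of a section of $\scrO(\Theta')$, hence is
proportional to $t$. So each $\M^i$ has a socle of dimension at most one over the local
Gorenstein algebra $\bigwedge K$, and therefore embeds in $\bigwedge K$. Since $\dim\M=32$, both
are free of rank one.

Put $\gamma=\partial_v\wp_{vv}\in\M^1$, so that $\partial_j\gamma=\wp_{jv}$ up to a constant.
For a basis $e_1,\dots,e_4$ of $K$,
$$\langle\partial_1\partial_2\partial_3\partial_4\gamma,\gamma\rangle
=\langle\partial_v\wp_{123},\wp_{4v}\rangle=\langle\wp_{123},\wp_{4v}\rangle=0.$$
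By nondegeneracy, $\gamma$ does not generate $\M^1$. Write $\gamma=g\psi$, with $\psi$ a
generator and $g$ in the maximal ideal of $\bigwedge K$. As $g^2=0$, the linear map
$$\rho\colon{\textstyle\bigwedge}K\to H^0(Y_v,L^2),\qquad r\mapsto\widehat{r\gamma}\,|Y_v$$
kills the ideal $(g)$. It also kills $K$. The sections
$m_{ij}=\rho(e_ie_j)=\theta_{vi}\theta_j+\theta_{vj}\theta_i$ satisfy
\begin{equation}\label{plucker}
m_{12}m_{34}+m_{13}m_{24}+m_{14}m_{23}=0.
\end{equation}

Suppose first that $g$ has no linear term. Then the $e_ie_j\gamma$ lie in the socle of $\M^1$,
so $m_{ij}=c_{ij}s$ for one section $s$ and an alternating matrix $(c_{ij})$. Since $Y_v$ is
reduced, \eqref{plucker} shows that $s=0$ or $(c_{ij})$ is degenerate. In either case $m$
vanishes on a $3$-dimensional subspace of $K$, contrary to Lemma~\ref{norel}(ii).

Otherwise, after changing the basis and the generator $\psi$, we may assume that
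$g=e_1+be_2e_3+ce_2e_3e_4$ with $b,c\in k$. Applying $\rho$ to $e_2g$, $e_3g$, $e_4g$ and $g$
gives
$$m_{12}=m_{13}=0,\qquad m_{14}=b\rho(e_2e_3e_4),\qquad bm_{23}=c\rho(e_2e_3e_4).$$
If $b=0$, all $m_{1j}$ vanish, contrary to Lemma~\ref{norel}(i) with $w=e_1$. If $b\neq0$, then
$b^2m_{23}^2=cm_{14}m_{23}=0$ by \eqref{plucker}. So $m_{12}=m_{13}=m_{23}=0$, contrary to
Lemma~\ref{norel}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
(i) If $a=5$, then $u=0$ by Lemma~\ref{form}(i), and Lemma~\ref{notinN} applies to every
$w\neq0$. Otherwise, by Lemma~\ref{four}, we have $u\neq0$ or $a\le3$, so $\mu\ne0$. If $f_v=0$
with $v\neq0$, then \eqref{pf} gives $V'\subseteq kv$. Thus $a\ge4$, and $u=0$ by \eqref{inv}, a
contradiction.

(ii) Suppose that $u=0$ and $a\le2$. Differentiating \eqref{inv} twice gives
$\eta(y^{[2]},i,j)=0$. So $\eta$ factors through $V/V'$, and hence vanishes. Then all $P_{ijlm}$
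vanish, which contradicts \eqref{pf} and Lemma~\ref{mu}.
\end{proof}

\subsection{The proof of Theorem~\ref{counter}}

We now drop the assumptions on the dimension and on $\Sing\Theta$.

\begin{lemma}\label{square}
Suppose that $\Theta$ is symmetric, $u=0$, $a=4$, and $V=K\oplus V'$ with $\dim V'\le1$. Then
$\theta=l^2+O(3)$ for a linear form $l$ vanishing on $K$.
\end{lemma}
\begin{proof}
Let $\theta^{(n)}$ and $U^{(n)}$ be the terms of degree $n$. Lemma~\ref{restrict}(ii) with $t=1$
gives $\omega_v\theta^2=0$ on $Z$ for all $v$. Hence $\theta^{(0)}=0$, $\theta^{(1)}|K=0$, and
$\theta^{(2)}|K$ is a square. The terms of degree $2$ and $3$ in $\theta\circ\iota=U\theta$ show
that $V'$ annihilates $\theta^{(1)}$ and $\theta^{(2)}$. So $\theta=l^2+O(3)$. The terms of
degree $4$ give $U^{(2)}l^2=0$ on $K$.

Suppose that $l|K\neq0$. Then $1+U=O(3)$ on $Z$. The germs $U\hat\varphi$ and $(1+U)\theta$ are
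even. So Lemma~\ref{restrict} gives $U_v=\omega_vU$ and $(1+U)\theta_v=\omega_vU\theta$ on $Z$.
The left side is $O(5)$, so $q_vl^2=0$ on $Z$ for all $v$, a contradiction.
\end{proof}

In characteristic $2$ the $a$-number of a curve of genus $g$ is the number of independent
sections of a theta characteristic \cite{SV}, so it is at most $(g+1)/2$. Indecomposable
principally polarized abelian varieties of dimension $2$ or $3$ are Jacobians \cite{OU}, so none
of them is superspecial. By the mass formula \cite{Ek}, the sum of $1/\#\operatorname{Aut}$ over
superspecial principally polarized fourfolds is $17/(5\cdot24^5)$. The product of four elliptic
curves contributes only $1/24^5$. So there is an indecomposable superspecial fourfold
$(A_4,\Theta_4)$. Take $\Theta_4$ symmetric. Then $u=0$, and
$\operatorname{mult}_0\Theta_4\ge3$ by Lemma~\ref{square}.

Let $E$ be an ordinary elliptic curve and $\epsilon$ its point of order two. Give $A_4\times E$
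the divisor $\Theta_4\times E+A_4\times\{\epsilon\}$. The moduli space, with level $3$
structure, of fivefolds with $a=4$ and $2$-rank one has pure dimension $5$. Symmetric theta
divisors form a finite flat cover of it. Let $T$ be a reduced irreducible component of this
cover through the point just constructed. There $u=0$, so $u=0$ on all of $T$, the equation
$u(y^{[2]})=u(y)^2$ being \'etale in $u$. By Lemma~\ref{square}, the $2$-jet of $\theta$ at the
origin is a section of a line bundle on $T$. It vanishes at $A_4\times E$, hence on an
irreducible subvariety $T'$ of dimension at least $4$ through this point.

If the general member of $T'$ were decomposable, its factors would specialize to $A_4$ and $E$.
It would then be the product of an ordinary elliptic curve and a superspecial fourfold, and
these have only one modulus. So the general member is indecomposable. It is not a Jacobian,
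because $a=4$. By the quartic terms of $\theta\circ\iota=U\theta$, the cubic part of $\theta$ is
annihilated by $V'\neq0$, so it does not define a smooth threefold. By Theorem~\ref{mumford}, it
is not an intermediate Jacobian of a smooth cubic either. \qed

\section{Lifting the triple point}

\subsection{The heat equation}

We need the algebraic heat equation of Welters \cite{Welters}, and include a proof valid in
every characteristic, including zero. Identify symmetric tensors $q\in V\otimes V$ with linear
forms on the space of quadratic forms on $V$.

\begin{lemma}\label{heat}
First order deformations of the principally polarized variety $A$ correspond bijectively to
symmetric tensors $q$. In the deformation given by $q$, any deformation of $\Theta$ is locally
defined by $\theta+\varepsilon D\theta$, where $D$ is a differential operator of order at most
$2$ with symbol $q$.
\end{lemma}
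\begin{proof}
Given $q=\sum q_{ij}e_i\otimes e_j$, there is an invariant operator $D$ with
$D(gh)=gDh+hDg+\sum q_{ij}g_ih_j$. Taking for $g$ the transition functions of $L$, we see that
the equations $\theta+\varepsilon D\theta$ glue on the deformation of $A$ with cocycle
$\sum q_{ij}(g_i/g)\partial_j$. Its class is $(\lambda\otimes1)q\in H^1(\scrO_A)\otimes V$. So we
obtain an injection into the space of polarized deformations, which has the same dimension.
Changing the local trivialization or equation, or translating the divisor, changes $D$ by an
operator of order at most one.
\end{proof}

Consequently the universal theta divisor over a field is singular exactly at the points having
multiplicity at least $3$ in their fiber. If $\theta=f+O(4)$ with $f$ cubic, the linear part of
$D\theta$ is $y\mapsto q(f_y)$. So if $f_y\neq0$ for all $y\neq0$, every linear form occurs in
this way.

\subsection{The obstruction}

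Let $W$ be the ring of Witt vectors of $k$.

\begin{proposition}\label{lift}
Let $\dim A=5$, let $\Sing\Theta$ be finite, and let $\operatorname{mult}_0\Theta=3$. Then
$(A,\Theta)$ lifts to $W$ in such a way that the origin of the generic fiber is a triple point.
\end{proposition}
\begin{proof}
Let $T$ be a smooth $W$-scheme which is an \'etale neighborhood of $A$ in moduli. We choose it so
that the universal family $\mathcal A$ carries a divisor $\mathbf\Theta$ extending $\Theta$, all
of whose fibers have finite singular locus. The inversion of $A$ extends to an involution
$\iota(x)=b-x$ of $\mathcal A$ over $T$ preserving $\mathbf\Theta$. Let $\vartheta$ be an
equation of $\mathbf\Theta$, and let $z_1,\dots,z_5$ be relative coordinates, near the given
triple point $x_0$.

By Propositions~\ref{odd} and~\ref{two}(i) and Lemma~\ref{heat}, there are \'etale coordinates
$(s,t)\colon T\to\Aff^5\times\Aff^{10}$ such that the matrix
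$\partial^2\vartheta/\partial z\,\partial s$ is invertible at $x_0$. The Hessian of $\vartheta$
in the ten variables $(z,s)$ is then invertible. So, near $x_0$,
$$C=\{\partial\vartheta/\partial z=\partial\vartheta/\partial s=0\}$$
is \'etale over $\Aff^{10}_W$, and we may take it to be connected. Put $R=\vartheta|C$; it
vanishes at $x_0$. If $R=0$, then $\vartheta$ and all its partial derivatives vanish on $C$. By
Lemma~\ref{heat}, any $W$-point of $C$ through $x_0$ then gives the required lifting, after a
translation.

Suppose that $R\ne0$. The scheme $\Sigma=\{R=0\}\subset C$ is the singular scheme of
$\mathbf\Theta\to\Aff^{10}_W$, so it is preserved by $\iota$. It is unramified over
$\Aff^{10}_W$ and $x_0$ is fixed. After shrinking, $\iota$ is therefore the identity on $\Sigma$.

Let $x\in\Sigma(k)$ be a point of multiplicity at least $3$ in its fiber, for example $x_0$. The
completed local ring of $\mathcal A$ at $x$ is $\Lambda[[z,s]]$, where $\Lambda$ is that of
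$\Aff^{10}_W$. Translate $z$ and $s$ by elements of $\Lambda$ so that $C=\{z=s=0\}$. Then, with
orders measured in $(z,s)$,
$$\vartheta=R+H(z,s)+O(3),\qquad \iota(z,s)=(Rc,0)+g(z,s)+O(2).$$
Here $H$ is a nondegenerate quadratic form, $c\in\Lambda^5$, and $g$ is linear, of the form
$(z,s)\mapsto(-z+\kappa s,s)$ modulo $R$. Write $\vartheta\circ\iota=U\vartheta$ with
$U=U_0+U_1+O(2)$, and let $\beta$ be the polar form of $H$. Compare the terms of degree $0$, $1$
and $2$, and cancel $R$ in the first two. This gives
\begin{equation}\label{expand}
U_0\equiv1,\qquad U_1\equiv\beta\bigl((c,0),g(z,s)\bigr),\qquad H\circ g\equiv H\pmod R.
\end{equation}

At the closed point, $g$ preserves the maximal isotropic subspace $\{s=0\}$ of $H$. So its
Dickson invariant vanishes there, and hence over the local ring $\Lambda/R$. An isometry with
Dickson invariant zero has determinant $1$ \cite[Appendix C]{Conrad}. But
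$\det g\equiv(-1)^5$. Therefore $R$ divides $2$. For $p\neq2$ this is a contradiction.

For $p=2$ it shows that $\Sigma$ is the special fiber of $C$ near $x_0$, and so has dimension
$10$. All partial derivatives of $\vartheta$ vanish on $\Sigma$. Hence every $x\in\Sigma(k)$ has
multiplicity at least $3$ in its fiber, and \eqref{expand} holds at $x$. Since $\{s=0\}$ is
isotropic at $x$, the middle congruence shows that the linear form $u$ of this fiber, with origin
$x$, is zero. By Proposition~\ref{two}(ii) the fiber has $a\ge3$. But $\Sigma\to T$ has finite
fibers, and the locus $a\ge3$ has dimension $9$. This contradiction shows that $R=0$.
\end{proof}

\section{The proof of Theorem~\ref{ourthm}}

\subsection{Specializing the Fano surface}

Let $(A,\Theta)$ be as in Theorem~\ref{ourthm}. Move the given point to the origin, and lift by
Propositions~\ref{odd} and~\ref{lift}. The theta divisor of the generic fiber has finite singular
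locus and a triple point. By \cite[Theorem 1]{CM}, the geometric generic fiber is the
intermediate Jacobian of a smooth cubic threefold. Replace $W$ by the ring of integers
$\mathfrak o$ of a finite extension of its fraction field, and call the lifting $\mathcal A$. By
\cite{CG,Beau}, the generic fiber then contains a smooth surface $F$ with these properties:
\begin{enumerate}
\item[(a)] $F-F$ is the theta divisor, and $F$ has class $c_1(L)^3/6$;
\item[(b)] $2K_F$ is numerically equivalent to $3L|F$;
\item[(c)] $y\mapsto\Pee(T_yF)$ is an isomorphism from $F$ to the scheme of lines on the
projectivized tangent cone at the origin.
\end{enumerate}
Let $\mathcal F\subset\mathcal A$ be the closure of $F$, and let $F_0$ be its special fiber, a
connected scheme of pure dimension $2$. The next lemma adapts Ran's observation \cite{Ran} that
subvarieties of minimal class are nondegenerate.

\begin{lemma}\label{nondeg}
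Let $\alpha_1,\alpha_2$ be independent invariant $1$-forms on $A$. Then $\alpha_1\wedge\alpha_2$
is nonzero at the generic point of some reduced component of $F_0$.
\end{lemma}
\begin{proof}
The polarization gives a perfect alternating form on $H^1_{\rm cris}(A/W)$, and the $1$-forms
are isotropic modulo $p$. So there is a basis with $c_1(L)=\sum a_ib_i$ in which $a_1,a_2$ lift
$\alpha_1,\alpha_2$. The comparison between crystalline cohomology and the de Rham cohomology of
the generic fiber respects Chern classes \cite{BO}. Applying it to a locally free resolution of
$\scrO_{\mathcal F}$ shows that $F_0$ has class $c_1(L)^3/6$. Thus, if the $\widetilde F_i$
resolve the components of $F_0$ and the $n_i$ are their multiplicities,
\begin{equation}\label{one}
\sum_i n_i\int_{\widetilde F_i}a_1b_1a_2b_2=1.
\end{equation}
Each integral lies in $W$, and is divisible by $p$ if $\alpha_1\wedge\alpha_2$ vanishes on
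$\widetilde F_i$.
\end{proof}

\begin{proposition}\label{fano}
The surface $F_0$ is smooth, $\Theta=F_0-F_0$, and $A$ is the Albanese variety of $F_0$.
\end{proposition}
\begin{proof}
By flatness and properness, the difference map $F_0\times F_0\to A$ factors
scheme-theoretically through $\Theta$ and is onto $\Theta$. Suppose that some $T_yF_0$ contains a
$3$-dimensional space $\{\alpha_1=\alpha_2=0\}$. For all but finitely many $y'\in F_0$, the
space $T_yF_0+T_{y'}F_0$ lies in the hyperplane $T_{y-y'}\Theta$. So $\alpha_1\wedge\alpha_2$
vanishes on $T_{y'}F_0$, contrary to Lemma~\ref{nondeg}. Hence $F_0$ is smooth.

Now $b_1(F_0)=10$ and $F_0$ generates $A$, so $\operatorname{Alb}F_0\to A$ is an isogeny. Suppose
that a prime $\ell$ divides its degree. Then some primitive class $a_1\in H^1(A)$ becomes
divisible by $\ell$ on $F_0$; here we use $\ell$-adic cohomology, or crystalline cohomology if
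$\ell=p$. Extending $a_1$ to a symplectic basis contradicts \eqref{one}, which holds in either
theory.
\end{proof}

\subsection{Completion of the proof}

Let $\mathcal X\subset\Pee^4_{\mathfrak o}$ be defined by the cubic term of the theta divisor
along the origin. Its special fiber is $X=\{f=0\}$. It remains to show that $X$ is smooth and
that $F_0$ is its surface of lines.

Let $\mathcal G$ be the relative scheme of lines of $\mathcal X$. It is locally defined by four
equations in a Grassmannian of relative dimension six. Their differentials are independent at a
line $\ell$ exactly when the quadrics $f_v|\ell$ have no common zero. So $\mathcal G$ is smooth
of relative dimension $2$ at $\ell$ if and only if $\ell$ misses $\Sing X$.

The tangent planes define $\gamma\colon\mathcal F\to\mathcal G$, $y\mapsto\ell_y$. The Pl\"ucker
bundle pulls back to the relative canonical bundle, which is ample by (b). So $\gamma$ is finite.
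By (c), it is an isomorphism over every normal open subscheme of $\mathcal G$ that is flat over
$\mathfrak o$. The lines $\ell_y$, $y\in F_0$, cover $X$ by properness, and Lemma~\ref{nondeg}
says that
\begin{equation}\label{plane}
\text{no plane meets all the lines $\ell_y$.}
\end{equation}
Thus $X$ is irreducible and is not supported on a hyperplane, so it is integral. Recall that a
divisorial component of the singular locus of an integral cubic is linear, since a general plane
section has at most one singular point.

\smallskip
\noindent\textbf{Step 1}: \emph{$X$ is not a cone.}

Otherwise the general $\ell_y$ projects to a moving line on an integral cubic surface. A line in
the smooth locus of such a surface has normal bundle of degree $-1$ and cannot move. So the
projected lines all meet one component of the singular locus, which is a point or a line. This
contradicts \eqref{plane}.

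\smallskip
\noindent\textbf{Step 2}: $\dim\Sing X\le1$.

Otherwise $X$ is singular along a plane $z_1=z_2=0$. As $X$ is not a cone, we may take
$f=z_3z_1^2+z_4z_1z_2+z_5z_2^2$. The lines of $X$ missing this plane form an affine plane, along
which $\mathcal G$ is smooth. So $F_0\subset A$ contains an affine plane, which is impossible.

\smallskip
By Step 1, the lines through any point of $X$ form a family of dimension at most one. By Step 2,
the special fiber of $\mathcal G$ therefore has dimension $2$. So $\mathcal G$ is flat and
Cohen--Macaulay, and $\gamma$ is surjective. In particular the special fiber is irreducible.

\smallskip
\noindent\textbf{Step 3}: \emph{Some line of $X$ misses $\Sing X$.}

Otherwise all the $\ell_y$ meet one component $\Gamma$ of $\Sing X$, which is a nonplanar curve
by \eqref{plane}. Its secants lie in $X$. They would fill any hyperplane containing $\Gamma$, so
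$\Gamma$ spans $\Pee^4$. A general hyperplane section of $X$ is then an integral cubic surface
singular at four independent points. In suitable coordinates it is
$$z_1z_2(z_3+z_4)+z_3z_4(z_1+z_2)=0.$$
The line $z_1+z_2=z_3+z_4=0$ lies in its smooth locus in every characteristic, and so misses
$\Sing X$.

\smallskip
Thus $\mathcal G$ is regular in codimension one and Cohen--Macaulay, hence normal, and $\gamma$
is an isomorphism. So $\mathcal G$ is smooth, and no line of $X$ meets $\Sing X$. Since the lines
cover $X$, the cubic $X$ is smooth, with surface of lines $F_0$. By Proposition~\ref{fano},
$(A,\Theta)\cong JX$. \qed

\end{document}
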